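\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title{Limit laws for the height and diameter of split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

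\begin{document}

\begin{abstract}
Let \(H_n\) and \(D_n\) be the height and diameter of a split tree with
\(n\) balls, with finite or infinite branching. Zhang proved that
\(H_n-b_n\) and \(D_n-2b_n\) are tight, for an explicit sequence \(b_n\),
when the infimum defining the height constant is attained. Under the same
hypothesis we determine the law of \((H_n,D_n)\) up to \(o(1)\) in total
variation. For non-lattice splits, the height is asymptotically the integer
part of a randomly shifted Gumbel variable, and \((H_n-b_n,D_n-2b_n)\)
converges in law whenever \(b_n\) converges modulo one. For lattice splits
a second periodic function appears, and we give a split law for which this
convergence fails. This settles a question of Zhang. The results allow
several balls per vertex. They apply to Plancherel trees, preferential
attachment trees, quadtrees and \(m\)-ary search trees.
\end{abstract}

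\maketitle
\tableofcontents

\section{Introduction}

Let \(H_n\) and \(D_n\) be the height and diameter of a split tree that
holds \(n\) balls. Zhang~\cite[Theorem~1.3]{Zhang} found a sequence \(b_n\)
for which \(H_n-b_n\) and \(D_n-2b_n\) are tight, provided that the infimum
defining the height constant is attained. He left open whether
\(H_n-b_n\) converges in law along all subsequences on which \(b_n\)
converges modulo one, as it does for binary search trees~\cite{Corre}.

We find the asymptotic joint law of \(H_n\) and \(D_n\) with no further
assumption. The answer to the question is yes for every non-lattice split
law, but no in general. For Fulman's Plancherel trees~\cite{Fulman}, the
main example of~\cite{Zhang}, the height is within \(o(1)\) in total
variation of
\begin{equation}\label{eq:gumbel}
 \Bigl\lfloor c_\star\log n-\frac{3c_\star}{2\beta_\star}\log\log n
 +\frac{c_\star}{\beta_\star}\bigl(\log(\Phi Z)+G\bigr)\Bigr\rfloor .
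\end{equation}
Here \(c_\star\), \(\beta_\star\) and \(\Phi\) are constants, \(Z\) is the
limit of a derivative martingale, and \(G\) is an independent standard
Gumbel variable.

\subsection{Split trees}

Let \(\N=\{1,2,\dots\}\) and let \(P=(P_i)_{i\in\N}\) be a random
probability vector. The vertices \(u\) of the Ulam tree
\(\bigcup_{h\ge0}\N^h\) carry independent copies \(P(u)\) of \(P\), which
generate a \(\sigma\)-field \(\cE\). We denote the depth of \(u\) by
\(|u|\), its ancestor at depth \(k\) by \(u|_k\), and the last common
ancestor of two vertices or rays by \(u\wedge v\). The \emph{mass} of a
vertex is defined by \(\mu(\varnothing)=1\) and \(\mu(ui)=\mu(u)P_i(u)\).
Sums over vertices are always restricted to those of positive mass.

Fix integers \(q,r\ge1\). Balls enter at the root one after another. A
vertex \(u\) keeps the first \(q\) balls that reach it, and sends each
later ball to \(ui\) with probability \(P_i(u)\). For \(n\ge r\), the
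vertices reached by at least \(r\) of the first \(n\) balls form a tree
\(\widehat T_n\), with height \(H_n\) and diameter \(D_n\). The model
of~\cite{Janson,Zhang} is the case \(q=r=1\). Other values are used in
Example~\ref{ex:devroye}.

As in~\cite{Zhang}, put \(M=\max_iP_i\) and
\[
 L(\beta)=\E\sum_iP_i^\beta,\qquad \kappa=\log L,\qquad
 c_\star=\inf_{\beta>1}\frac{\beta}{-\kappa(\beta)} .
\]
Our only hypothesis is
\begin{equation}\label{eq:A}
 \Pp(M<1)>0,\text{ and the infimum is attained at some }\beta_\star>1.
 \tag{A}
\end{equation}
By~\cite[Lemma~4.1 and its proof]{Zhang}, \(L\) is then smooth and strictly
decreasing on \((1,\infty)\), and
\begin{equation}\label{eq:critical}
 \kappa(\beta_\star)=\beta_\star\kappa'(\beta_\star)=-\beta_\star/c_\star,
 \qquad \sigma^2:=\beta_\star^2\kappa''(\beta_\star)>0 .
\end{equation}
For real \(t>1\), let
\(b_t=c_\star\log t-\frac{3c_\star}{2\beta_\star}\log\log t\).

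The split law is \emph{lattice} if there are \(a\in\R\) and \(d>0\) such
that, almost surely, \(-\log P_i\in a+d\mathbb Z\) whenever \(P_i>0\). We
then fix such a pair with \(d\) maximal, which is possible because
\(\sigma>0\). For a non-lattice law we set \(a=d=0\).

\subsection{Limit laws}

For vertices \(u,v\) of positive mass, let
\begin{equation}\label{eq:Z}
 S(u)=-\beta_\star\log\mu(u)-\frac{\beta_\star}{c_\star}|u|,
 \qquad
 Z(v)=\lim_{k\to\infty}\sum_{|u|=k,\ u|_{|v|}=v}S(u)\e^{-S(u)} .
\end{equation}
Set \(Z(v)=0\) if \(\mu(v)=0\), and \(Z=Z(\varnothing)\). These limits
exist almost surely, and \(0<Z<\infty\) (Section~\ref{sec:brw}).

\begin{theorem}[Limit law of the height]\label{thm:height}
Assume~\eqref{eq:A}. There is a continuous function
\(\Phi:\R\to(0,\infty)\), constant in the non-lattice case and
\(d\)-periodic in the lattice case, such that
\begin{equation}\label{eq:Lambda}
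 \Lambda_t(h)=\Phi(\log t-ah)\,\e^{-\beta_\star(h-b_t)/c_\star}
\end{equation}
is non-increasing in \(h\in\mathbb Z\), and
\[
 \lim_{n\to\infty}\ \sup_{h\in\mathbb Z}\,
 \bigl|\Pp(H_n<h)-\E\,\e^{-Z\Lambda_n(h)}\bigr|=0 .
\]
\end{theorem}

The parameters \(q\) and \(r\) enter only through \(\Phi\). When \(\Phi\)
is constant, the approximating law is that of~\eqref{eq:gumbel}.

The diameter also depends on where the deepest vertices lie. By
Lemma~\ref{lem:martingales}, there is a random finite measure
\(\mathcal Z\) on the set of rays \(\N^\N\) that gives mass \(Z(v)\) to the
rays through \(v\). Given \(\cE\), let \((\zeta_j,y_j)_{j\ge1}\) be a
Poisson process on \(\N^\N\times(0,\infty)\) with intensity
\(\mathcal Z\otimes dy\). Put
\(\ell_n(y)=\max\{h\in\mathbb Z:\Lambda_n(h)\ge y\}\) and
\begin{equation}\label{eq:model}
 H_n^\circ=\max_j\ell_n(y_j),\qquad
 D_n^\circ=\max_{i,j:\,\zeta_i\ne\zeta_j}
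 \bigl(\ell_n(y_i)+\ell_n(y_j)-2|\zeta_i\wedge\zeta_j|\bigr).
\end{equation}

\begin{theorem}[Joint law of the height and diameter]\label{thm:joint}
Assume~\eqref{eq:A}. The pairs \((H_n^\circ-b_n,D_n^\circ-2b_n)\) are
tight, and the total variation distance between the laws of
\((H_n,D_n)\) and \((H_n^\circ,D_n^\circ)\) tends to zero.
\end{theorem}

This contains the tightness result of~\cite{Zhang}, which our proof does
not use. If \(\Phi\) is constant, then
\(\ell_n(y)=\lfloor b_n+\frac{c_\star}{\beta_\star}\log(\Phi/y)\rfloor\).
In that case we write \(Q_x\) for the law of
\((H_n^\circ-b_n,D_n^\circ-2b_n)\) with \(b_n\) replaced by \(x\in\R\).
It has period one in \(x\).

\begin{theorem}[Convergence along subsequences]\label{thm:subsequences}
Under~\eqref{eq:A}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] \(H_n-b_n\) converges in law along each subsequence on which
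\(b_n\) converges modulo one.
\item[(ii)] The same is true of the pair \((H_n-b_n,D_n-2b_n)\).
\item[(iii)] The function \(\Phi\) is constant.
\end{enumerate}
They hold for every non-lattice split law. They fail if \(q=r=1\), \(k\)
is a sufficiently large even integer, and \(P\) is equally likely to be
either of the vectors
\begin{equation}\label{eq:example}
 \bigl(\underbrace{\tfrac1k,\dots,\tfrac1k}_{k}\bigr),\qquad
 \bigl(\tfrac12,\underbrace{\tfrac1k,\dots,\tfrac1k}_{k/2}\bigr),
\end{equation}
although this law satisfies~\eqref{eq:A}.
\end{theorem}

We do not know whether \(\Phi\) can be constant for a lattice law.
Remark~\ref{rem:constant} expresses the non-lattice constant as a limit,
but we have no closed form for it.

\subsection{Plancherel trees and other examples}

Plancherel trees are split trees with \(q=r=1\) and \(\mathrm{GEM}(2)\)
splits, for which~\eqref{eq:A} holds with
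\(c_\star/\beta_\star\approx0.573\)~\cite[Section~1.4]{Zhang}. This law is
non-lattice, since \(P_1\) has a density.

\begin{corollary}[Plancherel trees]\label{cor:plancherel}
For Plancherel trees, \((H_n-b_n,D_n-2b_n)\) converges to \(Q_x\), in law
and with all moments, along each subsequence on which \(b_n\to x\) modulo
one. Each of \(\E H_n-b_n\), \(\E D_n-2b_n\), \(\operatorname{Var}H_n\) and
\(\operatorname{Var}D_n\) equals a continuous \(1\)-periodic function of
\(b_n\), up to \(o(1)\). There is a constant \(C_{\mathrm{Pl}}\) such that
\(|\E H_n-b_n-C_{\mathrm{Pl}}|<0.006\) for all large \(n\).
\end{corollary}

\begin{proof}
The map \(x\mapsto Q_x\) is weakly continuous
(Section~\ref{sec:criterion}), so Theorem~\ref{thm:joint} gives the
convergence in law. Every moment of the centered pair is bounded in \(n\)
by~\cite[Theorem~1.4 and Corollary~1.5]{Zhang}, and hence converges along
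these subsequences. Each \(x\) is a limit point of \(b_n\) modulo one. By
Fatou's lemma, the absolute moments of \(Q_x\) are therefore bounded in
\(x\), so its moments are continuous in \(x\). This proves the second
assertion.

For \(\E H_n-b_n\), the periodic function is
\(x\mapsto\E\lfloor x+Y\rfloor-x\), where \(Y=\lambda(\log(\Phi Z)+G)\) and
\(\lambda=c_\star/\beta_\star\). For \(j\ne0\), its \(j\)th Fourier
coefficient is \(\E[\e^{2\pi\ii jY}]/(2\pi\ii j)\), of modulus at most
\(|\Gamma(1-2\pi\ii j\lambda)|/(2\pi|j|)\). Since
\(|\Gamma(1+\ii y)|^2=\pi y/\sinh(\pi y)\), these bounds add up to less
than \(0.006\).
\end{proof}

\begin{example}[One ball per vertex]
Random recursive trees, linear preferential attachment trees, binary search
trees and point quadtrees satisfy~\eqref{eq:A} and the same moment
bounds~\cite[Examples~1.6 and~1.7]{Zhang}. In each case \(P_1\) has a
density. Thus~\eqref{eq:gumbel} and the first two assertions of
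Corollary~\ref{cor:plancherel} hold for these trees.
\end{example}

\begin{example}[Devroye's split trees]\label{ex:devroye}
In the model of~\cite{Devroye}, \(P\) has \(k\ge2\) coordinates, and there
are integers \(s\ge1\), \(0\le s_0\le s\) and \(s_1\ge0\) with
\(ks_1\le s+1-s_0\). A subtree with \(n\le s\) balls is a leaf, or is absent
if \(n=0\). If \(n>s\), its root is \emph{internal}. It keeps \(s_0\)
balls, gives \(s_1\) to each child, and distributes the others
multinomially according to its split vector.

Suppose that \(s_0+s_1\ge1\), which excludes tries, and that~\eqref{eq:A}
holds. Subtracting \(s_1\) from every subtree size shows that the internal
vertices form a copy of \(\widehat T_{n-s_1}\) with \(q=s_0+(k-1)s_1\) and
\(r=s+1-s_1\). Each internal vertex has a child, so the whole tree has
height \(H_{n-s_1}+1\). Its diameter is \(D_{n-s_1}+2\) on the event
\(\{D_{n-s_1}>H_{n-s_1}\}\), because neither end of a longest internal path
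is then an ancestor of the other. This event has probability tending to
one. Hence the height and diameter are within \(o(1)\) in total variation
of \((H^\circ_{n-s_1}+1,D^\circ_{n-s_1}+2)\). This covers \(m\)-ary search
trees and median-of-\((2t+1)\) search trees, both of which are non-lattice.
\end{example}

\subsection{Related work}

The closest work is~\cite{Zhang}, from which we take the setting, the
sequence \(b_n\) and the walk \(S\). Drmota~\cite{Drmota03,Drmota09} studied
the height distribution of binary search trees and some increasing trees by
generating functions. Chauvin and Drmota~\cite{CD} approximated it by a
travelling wave for \(m\)-ary search trees and some extensions. In these
approximations the position of the wave is defined implicitly.
Corre~\cite{Corre} obtained the limit law with explicit centering for
binary search trees, through the Yule process. For recursive trees and
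weighted recursive trees, tightness was proved in~\cite{ABF,PS}, and Chen
and Ma~\cite{CM} mention randomly shifted Gumbel limits as the expected
behaviour for recursive trees. We know of no earlier limit law for the
height under a general split law, or for the diameter in these models.

For non-lattice branching random walks, A\"id\'ekon~\cite{Aidekon} found
the limit law of the minimum, and Madaule~\cite{Madaule} and
Mallein~\cite{Mallein} described the extremal process and its genealogy.
The Poisson process in~\eqref{eq:model} is modelled on the last
description. Bramson, Ding and Zeitouni~\cite{BDZ} indicate how to treat
lattice walks with independent displacements. We use none of these results.
The times at which vertices are filled do not form a branching random walk,
and we work directly with the recursion for their minimum.

Two ideas in this analysis come from the Fisher--KPP equation. The first,
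from~\cite{HNRR,NRR}, is that the front is located by the solution at
diffusive distance ahead of it, where the equation is nearly linear. The
second is the conditioning on early generations of Lalley and
Sellke~\cite{LS}. The counterexample uses the localisation argument for
directed polymers of~\cite{CH,CSY}.

\subsection{Organization}

Section~\ref{sec:continuous} passes to continuous time and derives the
recursion. Section~\ref{sec:edge} solves it asymptotically ahead of the
front and constructs \(\Phi\). Theorems~\ref{thm:height}
and~\ref{thm:joint} are proved in Section~\ref{sec:laws}, and
Theorem~\ref{thm:subsequences} in Section~\ref{sec:lattice}.

\section{Split trees in continuous time}\label{sec:continuous}

From now on~\eqref{eq:A} is in force, and we abbreviate
\(\beta=\beta_\star\) and \(c=c_\star\). Constants denoted by \(C\) may
depend on the split law, on \(q\) and \(r\), and on parameters that have
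been fixed. Let \(\cF_k=\sigma(P(u):|u|<k)\) and
\(\mu_h^\star=\max_{|u|=h}\mu(u)\).

\subsection{Poisson arrivals}

As in~\cite{AldousShields}, let the balls enter at the points
\(\Gamma_1<\Gamma_2<\cdots\) of an independent Poisson process of rate one.
Let \(\mathcal T_t\) be the tree at time \(t\), so that
\(\widehat T_n=\mathcal T_{\Gamma_n}\). Let \(\tau_h\) be the first time at
which it has a vertex at depth \(h\), and put \(F_h(t)=\Pp(\tau_h\le t)\).

Set \(T(\varnothing)=0\). For any other \(u\) of positive mass, let \(T(u)\)
be the time at which its parent receives its \(q\)th ball. Given \(\cE\),
the strong Markov property and Poisson thinning show that after time
\(T(u)\) the balls reach \(u\) and its siblings as independent Poisson
processes, with rates equal to their masses. Thus \(u\) joins the tree at a
time with conditional mean
\begin{equation}\label{eq:mean-time}
 \E[T(u)\mid\cE]+\frac r{\mu(u)}
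 =\sum_{j<|u|}\frac q{\mu(u|_j)}+\frac r{\mu(u)}
 \le\frac{q|u|+r}{\mu(u)} .
\end{equation}
It also follows, by induction on \(k\), that for \(|u|=k\le h\) the subtree
of \(u\) first contains a vertex at depth \(h\) at time
\begin{equation}\label{eq:branching}
 T(u)+\tau^u_{h-k}/\mu(u),
\end{equation}
where, given \(\cF_k\), the sequences \((\tau_j^u)_{j\ge0}\), \(|u|=k\), are
independent copies of \((\tau_j)_{j\ge0}\). For \(k=1\) we have
\(T(u)=\Gamma_q\), which is independent of \(P(\varnothing)\) and of these
sequences. Therefore
\begin{equation}\label{eq:recursion}
 F_{h+1}(t)=\E\,G_h(t-\Gamma_q),\qquad
 G_h(t)=1-\E\prod_i\bigl(1-F_h(P_it)\bigr).
\end{equation}

\subsection{The derivative martingale}\label{sec:brw}

The positions \(S(u)\) form a supercritical branching random walk that
never dies out. By~\eqref{eq:critical}, the formula
\(\E f(\xi)=\E\sum_{|u|=1}\e^{-S(u)}f(S(u))\) defines a random variable
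\(\xi\) with mean zero and variance \(\sigma^2\). It satisfies
\(\xi\ge-\beta/c\), and \(\E\e^{\delta\xi}<\infty\) for
\(\delta\le1-1/\beta\) because \(L(1)=1\). In the lattice case,
\(\xi\in\beta(a-1/c)+\beta d\mathbb Z\) with maximal span \(\beta d\).
Otherwise \(\xi\) is supported on no translate of a discrete subgroup of
\(\R\). Let \((X_k)_{k\ge0}\) be a random walk from \(0\) with steps
distributed as \(\xi\). Induction on \(k\) gives the many-to-one formula
\begin{equation}\label{eq:many}
 \E\sum_{|u|=k}\e^{-S(u)}f\bigl(S(u|_1),\dots,S(u|_k)\bigr)
 =\E f(X_1,\dots,X_k),\qquad f\ge0 .
\end{equation}

Since \(\beta>1\), we have
\(\sum_{|u|=1}(1+S(u)^2)\e^{-S(u)}\le C\sum_iP_i=C\). This implies the
moment conditions under which the additive and derivative martingales are
known to satisfy
\begin{equation}\label{eq:BK}
 \sum_{|u|=k}\e^{-S(u)}\to0,\qquad
 \sum_{|u|=k}S(u)\e^{-S(u)}\to Z\in(0,\infty)\qquad\text{almost surely}.
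\end{equation}
See~\cite{BK} and~\cite[Section~1 and Theorem~B]{AS}, where lattice
displacements and infinitely many children are allowed. In particular,
\(\min_{|u|=k}S(u)\to\infty\) almost surely. We also use Biggins' law of
large numbers, in the form~\cite[Lemma~4.3]{Zhang}:
\begin{equation}\label{eq:speed}
 h^{-1}\log\mu_h^\star\to-1/c\qquad\text{almost surely}.
\end{equation}
The next lemma is standard, and we prove it for completeness.

\begin{lemma}\label{lem:martingales}
As \(k\to\infty\),
\begin{equation}\label{eq:sums}
 \sum_{|u|=k}\e^{-S(u)}=O_\Pp(k^{-1/2}),\qquad
 \sum_{|u|=k}S(u)^2\e^{-S(u)}=O_\Pp(k^{1/2}).
\end{equation}
Almost surely, \(Z(v)\) exists and is positive for every \(v\) of positive
mass. For \(R\ge0\) and \(V\subset\N^R\),
\begin{equation}\label{eq:ZV}
 \sum_{|u|=k,\ u|_R\in V}S(u)_+\e^{-S(u)}\longrightarrow
 Z(V):=\sum_{v\in V}Z(v)\qquad\text{in probability}.
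\end{equation}
In particular, \(Z(v)=\sum_iZ(vi)\) almost surely, so the measure
\(\mathcal Z\) exists.
\end{lemma}

\begin{proof}
The event \(\Omega_B=\{\inf_uS(u)\ge-B\}\) has probability tending to one
as \(B\to\infty\), so we may fix \(B\) and work on it. Let
\(N=\inf\{j:X_j<-B\}\). A centered walk with finite positive variance
satisfies \(\Pp(N>k)\le Ck^{-1/2}\)~\cite{Kozlov}. Hence
\(\E[X_k^2;N>k]\le\E X_{k\wedge N}^2=\sigma^2\E[k\wedge N]\le Ck^{1/2}\).
Now~\eqref{eq:many} and Markov's inequality give~\eqref{eq:sums}.

Applying~\eqref{eq:BK} to the subtree of \(v\) gives the assertion on
\(Z(v)\), and hence~\eqref{eq:ZV} for finite \(V\). For \(y\ge-B\), the
process \(y+X_j+B+\beta/c\), stopped when \(y+X_j<-B\), is a non-negative
martingale. By~\eqref{eq:many}, for all \(V'\subset\N^R\) and \(k\ge R\),
\[
 \E\Bigl[\mathbf 1_{\Omega_B}\sum_{|u|=k,\ u|_R\in V'}S(u)_+\e^{-S(u)}\Bigr]
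 \le\E\sum_{v\in V'}\bigl(|S(v)|+B+\beta/c\bigr)\e^{-S(v)} .
\]
The right-hand side is finite, does not depend on \(k\), and tends to zero
as \(V'\downarrow\emptyset\). This extends~\eqref{eq:ZV} to infinite \(V\).
For the last assertion, take for \(V\) the set of children of \(v\).
\end{proof}

\subsection{The rescaled recursion}

We have \(\e^{\beta/c}L(\beta+1)<\e^{\beta/c}L(\beta)=1\). As in the proof
of~\cite[Lemma~5.1]{Zhang}, we may therefore fix
\(\delta\in(0,1-1/\beta)\) such that
\[
 \gamma:=\e^{\theta/c}L(\theta+1)<1,\qquad\text{where }\theta=(1+\delta)\beta .
\]
Put \(h_0=\lceil\theta\rceil\ge2\), and for \(h\ge h_0\) define
\[
 g_h(x)=\e^xF_h\bigl(\e^{h/c-x/\beta}\bigr),\qquad
 Kg(x)=\E g(x+\xi),\qquad \Delta_h=Kg_h-g_{h+1}.
\]
The following lemma says that \(g_h\) evolves by the linear operator \(K\),
apart from a loss concentrated near the origin.

\begin{lemma}\label{lem:recursion}
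The functions \(g_h\) and \(\Delta_h\) are continuous, and
\(\e^{-x}g_h(x)\) is non-increasing in \(x\). For \(h\ge h_0\) and
\(x\in\R\),
\begin{gather}
 g_h(x)\le\min\{C,\e^x\},\qquad g_{h_0}(x)\le C\e^{-\delta|x|},\qquad
 0\le\Delta_h(x)\le C\e^{-\delta|x|},\label{eq:bounds}\\
 \Delta_h(x)\le C_0\e^{-x}Kg_h(x)+C_0\gamma^h\e^{-\delta x},\label{eq:loss}
\end{gather}
where \(C_0\) is a constant.
\end{lemma}

\begin{proof}
\emph{Step 1. The delay at the root.}
We claim that, for \(h\ge h_0\), \(t\ge0\) and \(t'\le t\),
\begin{equation}\label{eq:lipschitz}
 F_h(t)-F_h(t')\le L(\theta+1)^{h-h_0}\,t^\theta(t-t').
\end{equation}
The time \(\tau_{h_0}\) is one of the \(\Gamma_j\) with \(j>h_0\). The sum
of their densities at \(y>0\) is
\(\sum_{j\ge h_0}\e^{-y}y^j/j!\le\min\{1,y^{h_0}\}\le y^\theta\), which
proves the case \(h=h_0\). If~\eqref{eq:lipschitz} holds for \(h\), then
\[
 G_h(t)-G_h(t')\le\E\sum_i\bigl(F_h(P_it)-F_h(P_it')\bigr)
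 \le L(\theta+1)^{h+1-h_0}\,t^\theta(t-t').
\]
By~\eqref{eq:recursion}, this gives~\eqref{eq:lipschitz} for \(h+1\). Taking
\(t'=t-\Gamma_q\) also gives
\begin{equation}\label{eq:delay}
 0\le G_h(t)-F_{h+1}(t)\le q\,L(\theta+1)^{h+1-h_0}\,t^\theta .
\end{equation}
In particular, \(g_h\) is continuous. The monotonicity and the bound
\(g_h(x)\le\e^x\) hold because \(F_h\) is a distribution function. Finally,
\(F_{h_0}(t)\le\min\{1,t^{\theta+1}\}\le t^\theta\) yields the bound on
\(g_{h_0}\).

\smallskip\noindent\emph{Step 2. The nonlinear term.}
Let \(t=\e^{(h+1)/c-x/\beta}\) and
\[
 Y=\sum_iF_h\bigl(P_i(\varnothing)t\bigr)
 =\e^{-x}\sum_{|u|=1}\e^{-S(u)}g_h(x+S(u)).
\]
Then \(\E Y=\e^{-x}Kg_h(x)\), and
\(\E Y-\E Y^2\le G_h(t)\le\E Y\) by the Bonferroni inequalities. Together
with~\eqref{eq:delay}, the upper bound gives \(g_{h+1}\le Kg_h\). Hence
\(g_h\le\sup g_{h_0}\le C\), and \(\Delta_h\) is continuous. It follows that
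\(Y\le C\e^{-x}\), and so \(\e^x\E Y^2\le C\e^{-x}Kg_h(x)\). Multiplied by
\(\e^x\), the right-hand side of~\eqref{eq:delay} equals
\(C\gamma^h\e^{-\delta x}\). This proves~\eqref{eq:loss}, and with it the
last bound in~\eqref{eq:bounds} for \(x\ge0\). For \(x<0\), use
\(g_h(y)\le C\e^{\delta y}\) to get
\(\Delta_h(x)\le Kg_h(x)\le C\e^{\delta x}\E\e^{\delta\xi}\).
\end{proof}

\section{The recursion ahead of the front}\label{sec:edge}

Define the \emph{phase} \(\alpha_h(x)=h/c-x/\beta-ah\), and let
\[
 \rho(y)=\rho_0\,y_+\e^{-y^2/(2\sigma^2)},\qquad
 \rho_0=\sqrt{2/\pi}\,\sigma^{-3}.
\]

\begin{proposition}\label{prop:edge}
There is a continuous function \(A:\R\to(0,\infty)\), constant in the
non-lattice case and \(d\)-periodic in the lattice case, such that
\begin{equation}\label{eq:edge}
 \lim_{h\to\infty}\ \sup_{x\in\R}\,
 \bigl|h\,g_h(x)-A(\alpha_h(x))\,\rho(x/\sqrt h)\bigr|=0 .
\end{equation}
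\end{proposition}

Fix \(\alpha\in\R\). In the lattice case, let
\(\LL_h=\{x:\alpha_h(x)\in\alpha+d\mathbb Z\}\), and let \(\lambda_h\) be
\(\beta d\) times the counting measure on \(\LL_h\). In the non-lattice
case, let \(\LL_h=\R\) and let \(\lambda_h\) be Lebesgue measure. The
constants \(C\) below do not depend on \(\alpha\). Almost surely,
translation by \(\xi\) maps \(\lambda_{h+1}\) to \(\lambda_h\). Thus
\begin{equation}\label{eq:duality}
 \int f\,Kg_h\,d\lambda_{h+1}=\int\E[f(y-\xi)]\,g_h(y)\,\lambda_h(dy)
\end{equation}
for \(f\ge0\). By~\eqref{eq:bounds} and induction,
\(\int(1+|x|)g_h\,d\lambda_h<\infty\), so~\eqref{eq:duality} extends to all
\(f\) of at most linear growth.

\subsection{Mass and first moment}

Put
\begin{gather*}
 m_h=\int g_h\,d\lambda_h,\qquad A_h=\int x\,g_h\,d\lambda_h,\\
 I_h=\int|x|\,g_h\,d\lambda_h,\qquad R_h=\int|x|\,\Delta_h\,d\lambda_{h+1}.
\end{gather*}
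Since \(\xi\) is centered, \eqref{eq:duality} gives
\begin{equation}\label{eq:conservation}
 m_h-m_{h+1}=\int\Delta_h\,d\lambda_{h+1}\ge0,\qquad
 A_h-A_{h+1}=\int x\,\Delta_h\,d\lambda_{h+1}.
\end{equation}
Let \(\varphi_t\) be the centered normal density with variance
\(\sigma^2t\).

\begin{lemma}[Smoothing]\label{lem:smoothing}
As \(n\to\infty\), uniformly in \(\alpha\), \(h\ge h_0\) and
\(x\in\LL_{h+n}\),
\[
 K^ng_h(x)=\int\varphi_n(y-x)\,g_h(y)\,\lambda_h(dy)+o(n^{-1/2})\,m_h .
\]
In particular, \(g_{h+n}\le Cn^{-1/2}m_h\) on \(\LL_{h+n}\) for all large
\(n\).
\end{lemma}

\begin{proof}
In the lattice case, Gnedenko's local limit theorem~\cite[\S49]{GK} states
that \(\Pp(X_n=z)=\beta d\,\varphi_n(z)+o(n^{-1/2})\), uniformly on the
lattice that carries \(X_n\). The formula follows. In the non-lattice case,
Stone's theorem~\cite{Stone} states that, for fixed \(\eta>0\),
\(\Pp(X_n\in[z,z+\eta])=\eta\varphi_n(z)+o(n^{-1/2})\) uniformly in \(z\).
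The monotonicity in Lemma~\ref{lem:recursion} gives
\[
 \frac{\e^{-\eta}}\eta\int_z^{z+\eta}g_h(y)\,dy\le g_h(z)
 \le\frac{\e^{\eta}}\eta\int_{z-\eta}^{z}g_h(y)\,dy .
\]
Put \(z=x+X_n\) and take expectations. For \(\eta\le1\), this proves the
formula with error at most \((C\eta+o(1))n^{-1/2}m_h\), and \(\eta\) is
arbitrary. The last assertion follows from \(g_{h+n}\le K^ng_h\).
\end{proof}

\begin{lemma}\label{lem:mass}
For \(h\ge h_0\),
\[
 m_h\le\frac C{\sqrt h},\qquad \sup_{\R}g_h\le\frac Ch,\qquad I_h\le C,
 \qquad\sum_{j\ge h}R_j\le\frac{C\log^2h}{\sqrt h}.
\]
Moreover, \(A_h\) converges to a limit \(A(\alpha)\) that is continuous in
\(\alpha\).
\end{lemma}

\begin{proof}
Split the integral \(R_h\) at \(|x|=(4/\delta)\log h\).
By~\eqref{eq:bounds} and~\eqref{eq:conservation},
\begin{equation}\label{eq:R}
 R_h\le C(m_h-m_{h+1})\log h+Ch^{-2}.
\end{equation}
Since \(g_h(x)\le\e^x\), we obtain
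\begin{equation}\label{eq:I}
 I_h\le A_h+C\le C+\sum_{h_0\le j<h}R_j\le C\log h .
\end{equation}
Next split \(m_{2h}\) at \(|x|=\eta\sqrt h\). By Lemma~\ref{lem:smoothing},
the inner part is at most \(C\eta m_h\) for large \(h\). The outer part is
at most \(I_{2h}/(\eta\sqrt h)\). Fixing \(\eta\) with \(C\eta\le1/2\), we
find that, for large \(h\),
\begin{equation}\label{eq:doubling}
 \sqrt{2h}\,m_{2h}\le2^{-1/2}\sqrt h\,m_h+CI_{2h}.
\end{equation}
Iterate this along the powers of two. As \(m_h\) is non-increasing,
\eqref{eq:I} gives \(m_h\le Ch^{-1/2}\log h\). Summing~\eqref{eq:R} over
dyadic blocks now yields
\[
 \sum_{j\ge h}R_j\le C\sum_{l\ge0}m_{2^lh}\log(2^{l+1}h)+\frac Ch
 \le\frac{C\log^2h}{\sqrt h}.
\]
Hence~\eqref{eq:I} improves to \(I_h\le C\), and~\eqref{eq:doubling} gives
\(m_h\le Ch^{-1/2}\). Lemma~\ref{lem:smoothing} then gives \(g_h\le C/h\) on
\(\LL_h\), and thus on \(\R\) because \(\alpha\) is arbitrary. Finally,
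\(A_h=A_{h_0}-\sum_{h_0\le j<h}\int x\Delta_j\,d\lambda_{j+1}\). Each term
is continuous in \(\alpha\) by Lemma~\ref{lem:recursion}, and the series
converges uniformly.
\end{proof}

By construction, \(A\) is constant in the non-lattice case and
\(d\)-periodic otherwise.

\subsection{The diffusive profile}

Let \(\nu_h\) be the image of the measure \(\sqrt h\,g_h\lambda_h\) under
\(x\mapsto x/\sqrt h\).

\begin{lemma}\label{lem:weak}
The measures \(\nu_h\) converge weakly to \(A(\alpha)\rho(y)\,dy\). In
particular, \(A\ge0\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass}, \(\int(1+|y|)\,d\nu_h\le C\), so the sequence is
relatively compact. Since \(g_h(x)\le\min\{C/h,\e^x\}\), we have
\(\nu_h((-\infty,\eta])\le C\eta+o(1)\) for \(\eta>0\). Every limit point is
therefore carried by \((0,\infty)\), and is determined by its sine
transform.

Fix \(w\in\R\). Set \(\omega=w/\sqrt h\), \(\chi=\E\e^{-\ii\omega\xi}\),
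\(\hat g_j=\int\e^{\ii\omega x}g_j\,d\lambda_j\) and
\(\hat\Delta_j=\int\e^{\ii\omega x}\Delta_j\,d\lambda_{j+1}\).
By~\eqref{eq:duality}, for fixed \(k\ge h_0\) and \(h>k\),
\[
 \hat g_h=\chi^{h-k}\hat g_k-\sum_{j=k}^{h-1}\chi^{h-1-j}\hat\Delta_j .
\]
As \(\E|\xi|^3<\infty\), we have
\(\chi^l=\e^{-\sigma^2w^2l/(2h)}+O(h^{-1/2})\) uniformly in \(0\le l\le h\).
Also \(|\im\hat\Delta_j|\le|\omega|R_j\),
\(|\hat\Delta_j|\le m_j-m_{j+1}\) and \(|\hat g_k|\le m_k\). Taking
imaginary parts gives
\[
 \bigl|\sqrt h\im\hat g_h-\operatorname{Re}(\chi^{h-k})\sqrt h\im\hat g_k\bigr|
 \le C\Bigl(m_k+\sum_{j\ge k}R_j\Bigr),
\]
with \(C\) independent of \(h\) and \(k\). By dominated convergence,
\(\sqrt h\im\hat g_k\to wA_k\) as \(h\to\infty\). Letting \(k\to\infty\)
afterwards and using Lemma~\ref{lem:mass}, we obtain
\[
 \int\sin(wy)\,\nu_h(dy)=\sqrt h\im\hat g_h\longrightarrow
 A(\alpha)\,w\,\e^{-\sigma^2w^2/2}=A(\alpha)\int\sin(wy)\rho(y)\,dy .\qedhere
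\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:edge}]
\emph{Step 1. Upper bound on \(\LL_h\).}
Fix \(\eps\in(0,1/2)\) and let \(n=\lfloor\eps h\rfloor\). Weak convergence
is uniform over uniformly bounded and uniformly Lipschitz test functions.
Lemmas~\ref{lem:smoothing}--\ref{lem:weak} therefore give, uniformly in
\(x\in\LL_h\),
\begin{equation}\label{eq:free}
 h\,K^ng_{h-n}(x)=A(\alpha)\rho^{(\eps)}(x/\sqrt h)+o(1),
\end{equation}
where
\[
 \rho^{(\eps)}(y)=(1-\eps)^{-1/2}\int
 \varphi_\eps\bigl(\sqrt{1-\eps}\,z-y\bigr)\rho(z)\,dz .
\]
Since \(\rho\) is continuous and vanishes at infinity,
\(\rho^{(\eps)}\to\rho\) uniformly as \(\eps\downarrow0\). The inequality
\(g_h\le K^ng_{h-n}\) now gives
\(hg_h(x)\le A(\alpha)\rho(x/\sqrt h)+o(1)\), uniformly on \(\LL_h\).

\smallskip\noindent\emph{Step 2. Lower bound on \(\LL_h\).}
Fix \(\eta>0\), take \(x\ge\eta\sqrt h\), and let \(N\) be the first time at
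which \(x+X_l<\eta\sqrt h/2\). Above this level,
\(g_{j+1}\ge Kg_j-C\e^{-\delta\eta\sqrt h/2}\) by~\eqref{eq:bounds}. Below
it, \(g_{j+1}\ge0\). Iterating \(n\) times gives
\[
 g_h(x)\ge\E[g_{h-n}(x+X_n);N\ge n]-Cn\e^{-\delta\eta\sqrt h/2}.
\]
By Kolmogorov's inequality, \(\Pp(N<n)\le4\sigma^2\eps/\eta^2\). As
\(g_{h-n}\le C/h\), it follows that
\[
 hg_h(x)\ge hK^ng_{h-n}(x)-C\eps/\eta^2-o(1),
\]
with \(C\) independent of \(\eps\) and \(\eta\). For \(x<\eta\sqrt h\) we
use \(g_h(x)\ge0\) and \(\rho(x/\sqrt h)\le\rho_0\eta\).
Apply~\eqref{eq:free} and let \(h\to\infty\), then \(\eps\downarrow0\), then
\(\eta\downarrow0\). This proves~\eqref{eq:edge} with the supremum taken
over \(\LL_h\), which settles the non-lattice case.

\smallskip\noindent\emph{Step 3. Uniformity in the phase.}
In the lattice case, fix \(m\ge1\) and apply this conclusion to
\(\alpha=jd/m\), \(0\le j<m\). The corresponding sets \(\LL_h\) together
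form a lattice with spacing \(\beta d/m\). If \(x\) lies between two
consecutive points \(x'<x''\) of it, monotonicity gives
\(\e^{-\beta d/m}g_h(x'')\le g_h(x)\le\e^{\beta d/m}g_h(x')\). Both \(A\)
and \(\rho\) are bounded and uniformly continuous, so~\eqref{eq:edge}
follows on letting \(h\to\infty\) and then \(m\to\infty\).
\end{proof}

\subsection{Positivity}

The next lemma completes the proof of Proposition~\ref{prop:edge}.

\begin{lemma}
For every \(\alpha\), we have \(A(\alpha)>0\).
\end{lemma}

\begin{proof}
\emph{Step 1. A test function.}
Let \(\psi(z)=z_+-1+\e^{-\delta z_+}\). This function is convex, and
satisfies \(0\le\psi(z)\le z_+\) and \(\psi(z)\e^{-z}\le C\e^{-\delta z}\)
on \(\R\). For \(z\ge0\), the variable
\(\psi(z-\xi)-\psi(z)+\xi\psi'(z+)\) is non-negative. Keeping only its
expectation on \(\{\xi<0\}\), we get
\[
 \E\psi(z-\xi)-\psi(z)\ge\e^{-\delta z}\,
 \E\bigl[\e^{\delta\xi}-1-\delta\xi;\ \xi<0\bigr].
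\]
The last expectation is positive, while
\(\E[\psi(z-\xi)\e^{-(z-\xi)}]\le C\e^{-\delta z}\). We can thus fix
\(B>0\) with \(C_0\e^{-B}\le1\) such that
\[
 \E\bigl[\psi(z-\xi)\bigl(1-C_0\e^{-B-(z-\xi)}\bigr)\bigr]\ge\psi(z)
\]
for \(z\ge0\). This also holds for \(z<0\), since \(\psi(z)=0\) and the
integrand is non-negative. Put \(J_h=\int\psi(x-B)g_h(x)\,\lambda_h(dx)\).
By~\eqref{eq:loss} and~\eqref{eq:duality}, \(J_{h+1}\ge J_h-C\gamma^h\).

Suppose that \(A(\alpha)=0\). The bound \(g_h(x)\le\min\{C/h,\e^x\}\) shows
that \(J_h\le\int x_+g_h\,d\lambda_h=A_h+o(1)\to0\). Hence
\(J_h\le C\gamma^h\). Let \(B'=B+2+\beta d\). The interval \([B+1,B']\) has
\(\lambda_h\)-measure at least one, and on it
\(g_h\ge F_h(\e^{h/c-B'/\beta})\) and \(\psi(x-B)\ge\psi(1)>0\). Therefore
\begin{equation}\label{eq:too-small}
 F_h(\e^{h/c-B'/\beta})\le C\gamma^h .
\end{equation}

\smallskip\noindent\emph{Step 2. A subexponential lower bound.}
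Since \(\Pp(\xi<0)>0\), there is \(\eta>0\) with
\(p=\Pp(M\ge\e^{\eta-1/c})>0\). Choose \(\eps\in(0,1)\) with
\(p^\eps>\gamma\), and let \(m=\lceil\eps h\rceil\). Starting at the root,
move \(m\) times to a child of largest mass. With probability at least
\(p^m\), the vertex reached has mass at least \(\e^{\eta m-m/c}\).
Conditionally on this event, \eqref{eq:speed} shows that with probability
\(1-o(1)\) it has a descendant \(u\) at depth \(h\) with
\(\mu(u)\ge\e^{\eta m/2-h/c}\). By~\eqref{eq:mean-time}, \(u\) joins the
tree at a time with conditional mean \(o(\e^{h/c})\). Markov's inequality
gives \(F_h(\e^{h/c-B'/\beta})\ge p^m/2\) for large \(h\),
contradicting~\eqref{eq:too-small}.
\end{proof}

\section{Limit laws for the height and diameter}\label{sec:laws}

Define
\[
 \Phi=c^{-3/2}\rho_0A,
\]
and define \(\Lambda_t\) by~\eqref{eq:Lambda}. The inequality
\(F_{h+1}\le F_h\) reads \(g_{h+1}(x+\beta/c)\le\e^{\beta/c}g_h(x)\), and
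\(\alpha_{h+1}(x+\beta/c)=\alpha_h(x)-a\). Using~\eqref{eq:edge} at points
\(x=\sqrt h+O(1)\) of \(\LL_h\), we obtain
\(A(\alpha-a)\le\e^{\beta/c}A(\alpha)\). Thus \(\Lambda_t\) is
non-increasing.

\begin{remark}\label{rem:constant}
In the non-lattice case, \(m_h=\e^{\beta h/c}\E[\tau_h^{-\beta}]\) by
Fubini's theorem. Since \(\int\rho=\rho_0\sigma^2\), Lemma~\ref{lem:weak}
gives
\[
 \Phi=\sigma^{-2}c^{-3/2}\lim_{h\to\infty}\sqrt h\,
 \e^{\beta h/c}\,\E[\tau_h^{-\beta}].
\]
\end{remark}

\subsection{Heights of subtrees}

For \(V\subset\N^R\), let \(\cH_t(V)\) be the largest depth of a vertex
\(u\in\mathcal T_t\) with \(|u|\ge R\) and \(u|_R\in V\). It is \(-\infty\)
if there is no such vertex.

\begin{proposition}\label{prop:subtrees}
Let \(t_n\to\infty\) be deterministic, and let \(t_n'\) be random times with
\(t_n'/t_n\to1\) in probability. Let \(V_1,\dots,V_m\subset\N^R\) be
disjoint, and let \(h_i=h_i(n)\) be integers with \(h_i=b_{t_n}+O(1)\). Put
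\(\Sigma_n=\sum_{i\le m}\Lambda_{t_n}(h_i)Z(V_i)\). For every \(E\in\cE\),
\[
 \Pp\bigl(E\cap\{\cH_{t_n'}(V_i)<h_i\text{ for all }i\}\bigr)
 -\E\bigl[\mathbf 1_E\e^{-\Sigma_n}\bigr]\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. An intermediate generation.}
Write \(t=t_n\) and \(b=b_{t_n}\). Choose \(\eps_n\to0\) such that
\(\eps_n\ge b^{-1/2}\) and the supremum in~\eqref{eq:edge} is at most
\(\eps_n\) for all \(h\ge b/2\). Let \(k=\lceil\eps_nb\rceil=o(\log t)\).
Choose \(\eta_n\to0\) such that \(\eta_n\ge t^{-1/2}\) and
\(\Pp(|t_n'-t|>\eta_nt)\to0\), and put \(t^\pm=(1\pm2\eta_n)t\).

Let \(U\) be the set of vertices \(u\) of positive mass at depth \(k\) with
\(u|_R\in\bigcup_iV_i\). Write \(h(u)=h_i\) when \(u|_R\in V_i\), and let
\(U'=\{u\in U:S(u)\le k\}\). The vertices of \(U'\) have mass at least
\(\e^{-Ck}\), so there are at most \(\e^{Ck}\) of them.
By~\eqref{eq:mean-time} and Markov's inequality,
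\[
 \Pp\bigl(T(u)>\eta_nt\text{ for some }u\in U'\bigr)
 \le qk\,\e^{2Ck}\,t^{-1/2}\longrightarrow0 .
\]
By~\eqref{eq:branching}, outside an event of probability \(o(1)\),
\begin{align*}
 \{\tau^u_{h(u)-k}>t^+\mu(u)\text{ for all }u\in U\}
 &\subset\{\cH_{t_n'}(V_i)<h_i\text{ for all }i\}\\
 &\subset\{\tau^u_{h(u)-k}>t^-\mu(u)\text{ for all }u\in U'\}.
\end{align*}
Put \(p_u^\pm=F_{h(u)-k}(t^\pm\mu(u))\). Given \(\cF_k\), the first and last
events have probabilities
\begin{equation}\label{eq:products}
 \prod_{u\in U}(1-p_u^+)\qquad\text{and}\qquad\prod_{u\in U'}(1-p_u^-).
\end{equation}

\smallskip\noindent\emph{Step 2. The conditional probabilities.}
Fix a sign and \(u\in U\). Write \(h=h(u)\), \(j=h-k\) and
\(x=\beta(h/c-\log t^\pm)\), so that
\(p_u^\pm=\e^{-x-S(u)}g_j(x+S(u))\). We have \(|x|=O(\log b)\) and
\(j\sim c\log t\). By the definition of \(b_t\),
\[
 \e^{-x}j^{-3/2}=c^{-3/2}\e^{-\beta(h-b)/c}+o(1)=O(1).
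\]
In the lattice case, \(\alpha_j(x+S(u))=\log(t^\pm\mu(u))-aj\) is congruent
to \(\log t^\pm-ah\) modulo \(d\). Since \(\rho(y)=\rho_0y_++O(y^2)\) on
\(\R\), Proposition~\ref{prop:edge} gives
\[
 \bigl|p_u^\pm-\Lambda^\pm(h)\,S(u)_+\e^{-S(u)}\bigr|
 \le C\e^{-S(u)}\Bigl(\log b+\eps_n\sqrt b+\frac{S(u)^2}{\sqrt b}\Bigr),
\]
where
\(\Lambda^\pm(h)=\e^{-x}j^{-3/2}\rho_0A(\log t^\pm-ah)=\Lambda_t(h)+o(1)\).
By~\eqref{eq:sums}, the sum of these errors over \(u\in U\) is
\[
 O_\Pp\Bigl(\frac{\log b+\eps_n\sqrt b}{\sqrt k}+\sqrt{k/b}\Bigr)
 =O_\Pp\bigl(b^{-1/4}\log b+\sqrt{\eps_n}\bigr)=o_\Pp(1).
\]
Hence \(\sum_{u\in U}p_u^\pm=\Sigma_n+o_\Pp(1)\) by~\eqref{eq:ZV}. The same
holds for the sum over \(U'\), because
\[
 \sum_{u\in U\setminus U'}S(u)\e^{-S(u)}
 \le\frac1k\sum_{|u|=k}S(u)^2\e^{-S(u)}=o_\Pp(1).
\]
Moreover, \(\sup_{u\in U}p_u^\pm=o_\Pp(1)\), since
\(\min_{|u|=k}S(u)\to\infty\). As \(\Sigma_n\le CZ\), both products
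in~\eqref{eq:products} equal \(\e^{-\Sigma_n}+o_\Pp(1)\). This proves the
claim when \(E\in\cF_l\) for some \(l\). Such events approximate every
\(E\in\cE\) in probability, which gives the general case.
\end{proof}

\subsection{The joint law}

\begin{proof}[Proof of Theorems~\ref{thm:height} and~\ref{thm:joint}]
\emph{Step 1. The Poisson model.}
Since \(\Phi\) is bounded above and away from zero,
\(|\ell_n(y)-b_n+(c/\beta)\log y|\le C\). Almost surely, there is a smallest
\(y_j\), because \(0<Z<\infty\). There are also two points with different
rays, because the tree of vertices of positive mass branches and
\(Z(v)>0\) at each of its vertices. Consequently,
\begin{equation}\label{eq:model-tight}
 \sup_n\bigl(|H_n^\circ-b_n|+|D_n^\circ-2b_n|\bigr)<\infty
 \qquad\text{almost surely},
\end{equation}
which proves the tightness. For \(V\subset\N^R\), let
\(H_n^\circ(V)=\max\{\ell_n(y_j):\zeta_j|_R\in V\}\). As \(\Lambda_n\) is
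non-increasing, \(\ell_n(y)\ge h\) if and only if \(y\le\Lambda_n(h)\). For
disjoint sets \(V_i\), it follows that
\begin{equation}\label{eq:model-law}
 \Pp\bigl(H_n^\circ(V_i)<h_i\text{ for all }i\bigr)
 =\E\exp\Bigl(-\sum_i\Lambda_n(h_i)Z(V_i)\Bigr).
\end{equation}
In particular, \(\Pp(H_n^\circ<h)=\E\e^{-Z\Lambda_n(h)}\), so both theorems
follow from the convergence in total variation.

\smallskip\noindent\emph{Step 2. Reduction to finitely many subtrees.}
Fix integers \(B,N\ge2\). Put \(m=\lfloor b_n\rfloor\), \(R=2B\),
\(U=\{1,\dots,N\}^R\) and \(U^c=\N^R\setminus U\), and let \(n\) be so large
that \(m\ge4B\). Let \((H,D,\eta)\) stand for either
\((H_n,D_n,\cH_{\Gamma_n}(\cdot))\) or
\((H_n^\circ,D_n^\circ,H_n^\circ(\cdot))\). Define
\[
 \bar H=\max_{v\in U}\eta(\{v\}),\qquad
 \bar D=\max_{v\ne w\in U}\bigl(\eta(\{v\})+\eta(\{w\})-2|v\wedge w|\bigr),
\]
so that \(\bar H\le H\) and \(\bar D\le D\). Consider the event
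\[
 \mathcal G=\{H\le m+B,\ D\ge2m-B,\ \eta(U^c)<m-2B\}.
\]
On \(\mathcal G\), take two vertices or Poisson points that realise \(D\),
where a Poisson point is assigned the depth \(\ell_n(y_j)\). Both have depth
at least \(m-2B\), and their last common ancestor has depth at most
\(3B/2<R\). They therefore lie below distinct vertices of \(U\). A deepest
vertex or point also lies below \(U\). Thus \((H,D)=(\bar H,\bar D)\) on
\(\mathcal G\). Since \(H\le\max\{\bar H,\eta(U^c),R\}\), we conclude that
\[
 \mathcal G=\{\bar H\le m+B,\ \bar D\ge2m-B,\ \eta(U^c)<m-2B\}.
\]

Form the vector with entries \(\eta(\{v\})\), \(v\in U\), and \(\eta(U^c)\),
and replace each entry by the nearest point of \([m-2B-1,m+B+1]\). This
truncated vector determines whether \(\mathcal G\) occurs, and it
determines \((H,D)\) on \(\mathcal G\). Indeed, when \(\bar H\le m+B\), a
pair with an entry at most \(m-2B-1\) contributes less than \(2m-B\) to
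\(\bar D\).

\smallskip\noindent\emph{Step 3. Comparison.}
The truncated vector takes a bounded number of values.
Apply Proposition~\ref{prop:subtrees} with \(t_n=n\) and
\(t_n'=\Gamma_n\). By~\eqref{eq:model-law} and inclusion--exclusion, the
laws of the truncated vector in the two models are at total variation
distance \(o(1)\). The distance between the laws of \((H_n,D_n)\) and
\((H_n^\circ,D_n^\circ)\) is therefore at most \(o(1)\) plus the probability
that \(\mathcal G\) fails in the Poisson model.

Let \(\eps>0\). By~\eqref{eq:model-tight}, we can choose \(B\) such that the
first two conditions defining \(\mathcal G\) hold with probability at least
\(1-\eps\) for all \(n\). By~\eqref{eq:model-law}, the third fails with
probability at most \(\E\min\{1,CZ(U^c)\}\), where \(C\) depends on \(B\)
but not on \(n\) or \(N\). This is less than \(\eps\) for large \(N\), since
\(Z(\N^R)=Z<\infty\). As \(\eps\) is arbitrary, the proof is complete.
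\end{proof}

\section{Subsequences and lattice splits}\label{sec:lattice}

\subsection{The criterion}\label{sec:criterion}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:subsequences}]
Suppose that \(\Phi\) is constant, and fix \(x\in\R\). Almost surely, none
of the numbers \(x+(c/\beta)\log(\Phi/y_j)\) is an integer. When \(b_n\) is
replaced by \(x'\in[x-1,x+1]\), the maxima in~\eqref{eq:model} are attained
in a finite set of points that does not depend on \(x'\). Both maxima are
thus almost surely constant for \(x'\) near \(x\). Hence \(x\mapsto Q_x\) is
weakly continuous, and Theorem~\ref{thm:joint} gives~(ii). Clearly (ii)
implies~(i).

Now suppose that \(\Phi\) is not constant, so that \(d>0\). Choose integers
\(n(h)\) with \(b_{n(h)}=h+1/2+o(1)\) as \(h\to\infty\). For a constant
\(C_1\),
\[
 \log n(h)-ah=(1/c-a)h+\frac3{2\beta}\log h+C_1+o(1).
\]
Every point of \(\R/d\mathbb Z\) is a limit point of this sequence. If
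\((1/c-a)/d\) is rational, restrict \(h\) to the multiples of its
denominator. The linear term then vanishes modulo \(d\), and the logarithm
tends to infinity with increments tending to zero. If it is irrational,
take a long block of consecutive values of \(h\), of fixed length. The
linear term is as dense as we wish on such a block, and the variation of
the logarithm over it tends to zero as the block moves to infinity.

Since \(y\mapsto\E\e^{-yZ}\) is strictly decreasing,
Theorem~\ref{thm:height} shows that \(\Pp(H_{n(h)}<h)\) does not converge.
So the integer-valued variables \(H_{n(h)}-h\) do not converge in law, and
neither do \(H_{n(h)}-b_{n(h)}\). Thus (i) fails.
\end{proof}

\subsection{A split law with a second oscillation}

For the law~\eqref{eq:example}, the times \(\tau_h\) occasionally jump by a
power of \(k\) within a few generations. We show that a constant \(\Phi\)
would make such jumps too rare.

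\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:subsequences}]
\emph{Step 1. Localisation of the masses.}
Here \(L(s)=2^{-s-1}+\frac34k^{1-s}\). The function \(-\kappa(s)/s\) tends
to \(0\) as \(s\downarrow1\) and to \(\log2\) as \(s\to\infty\). Its value
at \(s=3/2\) tends to \(\frac53\log2\) as \(k\to\infty\).
Hence~\eqref{eq:A} holds for large \(k\). Since \(L(s)\ge4^{-s}\) for
\(s\ge1\), we have \(\e^{1/c}\le4\). We may also assume that
\(\kappa(2)-\frac43\kappa(3/2)\ge1/5\), as this difference tends to
\(\frac13\log2\).

Let \(W_h(s)=\sum_{|u|=h}\mu(u)^s\), which has mean \(L(s)^h\), and put
\[
 Y_h=\frac{W_{h+1}(2)}{L(2)W_h(2)},\qquad
 \pi_h=\frac{(\mu_h^\star)^2}{W_h(2)}\le1 .
\]
We have \(1/k\le\sum_iP_i^2\le1\) and \(1/8\le L(2)\le1\). Thus
\(Y_h\ge1/k\), and given \(\cF_h\), the variable \(Y_h\) has mean one and
variance at most \(64\pi_h\). For \(y\ge1/k\),
\[
 y-1-\log y\le4(\log k)(y-1)^2 ,
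\]
since the left-hand side is at most \((y-1)^2/y\), and at most \(\log k\)
when \(y\le1/2\). Hence \(-\E\log Y_h\le256(\log k)\,\E\pi_h\). On the other
hand, \(W_h(2)\le W_h(3/2)^{4/3}\), so Jensen's inequality gives
\[
 -\sum_{j<h}\E\log Y_j=h\kappa(2)-\E\log W_h(2)\ge h/5 .
\]
Put \(\eps=1/(3000\log k)\). It follows that \(\E\pi_h\ge2\eps\), and hence
\(\Pp(\pi_h\ge\eps)\ge\eps\), for infinitely many \(h\).

\smallskip\noindent\emph{Step 2. A large jump.}
Take such an \(h\), and let \(m=\lceil\log_2(2/\eps)\rceil\). On
\(\{\pi_h\ge\eps\}\), at most \(1/\eps\) vertices at depth \(h\) have mass
\(\mu_h^\star\). All the others have mass at most \((2/k)\mu_h^\star\),
since the masses at this depth are of the form \(2^{-h}(2/k)^j\). A given
vertex starts a path of \(m\) fractions equal to \(1/2\) with probability
\(2^{-m}\le\eps/2\). With conditional probability at least \(1/2\), no
vertex of maximal mass does so, and then
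\(\mu_{h+m}^\star\le(2/k)\mu_h^\star\). Thus there is an event in \(\cE\) of
probability at least \(\eps/2\) on which
\[
 W_{h+m}(3)\le\mu_{h+m}^\star W_h(2)\le\frac2{k\eps}(\mu_h^\star)^3 .
\]

If \(\tau_{h+m+2}\le t\), some vertex \(u\) at depth \(h+m\) is reached by
three balls by time \(t\). Given \(\cE\), the number of balls that reach
\(u\) by then is dominated by a Poisson variable with mean \(t\mu(u)\).
Therefore \(\Pp(\tau_{h+m+2}\le t\mid\cE)\le t^3W_{h+m}(3)/6\). On the event
above, this is at most \(1/6\) for \(t=(k\eps/2)^{1/3}/\mu_h^\star\).

All split fractions are at most \(1/2\), so~\eqref{eq:mean-time} gives
\(\E[\tau_h\mid\cE]\le2/\mu_h^\star\), and
\(\Pp(\tau_h>8/\mu_h^\star\mid\cE)\le1/4\). Combining these bounds, we find
that, for infinitely many \(h\),
\begin{equation}\label{eq:jump}
 \Pp\Bigl(\frac{\tau_{h+m+2}}{\tau_h}\ge\frac{(k\eps/2)^{1/3}}8\Bigr)
 \ge\frac\eps4 .
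\end{equation}

\smallskip\noindent\emph{Step 3. The function \(\Phi\) is not constant.}
Suppose that it is, and let
\(\Theta_h=\Phi c^{3/2}h^{-3/2}\e^{-\beta h/c}\tau_h^\beta\). For \(y>0\),
the event \(\{\Theta_h>y\}\) has the form \(\{\tau_h>t_h\}\), where
\(h=b_{t_h}+O(1)\) and \(\Lambda_{t_h}(h)\to y\).
Proposition~\ref{prop:subtrees} with \(R=0\) gives
\(\Pp(E\cap\{\Theta_h>y\})\to\E[\mathbf 1_E\e^{-yZ}]\) for every
\(E\in\cE\). Hence \(Z\Theta_h\) converges in law to a standard exponential
variable.

Since \(\e^{(m+2)/c}\le4^{m+2}\le256/\eps^2\), we can take \(k\) so large
that
\[
 \tfrac18(k\eps/2)^{1/3}\e^{-(m+2)/c}\ge2k^{1/4}
 \qquad\text{and}\qquad 2k^{-1/8}<\eps/4 .
\]
As \(\beta>1\), for large \(h\) the event in~\eqref{eq:jump} implies
\(\Theta_{h+m+2}\ge k^{1/4}\Theta_h\). Then either
\(Z\Theta_h\le k^{-1/8}\) or \(Z\Theta_{h+m+2}\ge k^{1/8}\). The probability
of this union is at most
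\(k^{-1/8}+\exp(-k^{1/8})+o(1)\le2k^{-1/8}+o(1)\) as \(h\to\infty\), which
contradicts~\eqref{eq:jump}.
\end{proof}

\begin{thebibliography}{HNRR13}
\raggedright

\bibitem[AF13]{ABF} L.~Addario-Berry and K.~Ford, Poisson--Dirichlet
branching random walks, \emph{Ann. Appl. Probab.} 23 (2013), 283--307.

\bibitem[A\"id13]{Aidekon} E.~A\"id\'ekon, Convergence in law of the minimum
of a branching random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem[AS14]{AS} E.~A\"id\'ekon and Z.~Shi, The Seneta--Heyde scaling for
the branching random walk, \emph{Ann. Probab.} 42 (2014), 959--993.

\bibitem[AS88]{AldousShields} D.~Aldous and P.~Shields, A diffusion limit
for a class of randomly-growing binary trees, \emph{Probab. Theory Related
Fields} 79 (1988), 509--542.

\bibitem[BK04]{BK} J.~D. Biggins and A.~E. Kyprianou, Measure change in
multitype branching, \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

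\bibitem[BDZ16]{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni, Convergence in law
of the maximum of nonlattice branching random walk, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 52 (2016), 1897--1924.

\bibitem[CH02]{CH} P.~Carmona and Y.~Hu, On the partition function of a
directed polymer in a Gaussian random environment, \emph{Probab. Theory
Related Fields} 124 (2002), 431--457.

\bibitem[CD06]{CD} B.~Chauvin and M.~Drmota, The random multisection
problem, travelling waves and the distribution of the height of \(m\)-ary
search trees, \emph{Algorithmica} 46 (2006), 299--327.

\bibitem[CM26]{CM} X.~Chen and H.~Ma, Atypical decay rates for atypical
heights in random recursive trees, arXiv:2604.20139 (2026).

\bibitem[CSY03]{CSY} F.~Comets, T.~Shiga and N.~Yoshida, Directed polymers
in a random environment: path localization and strong disorder,
\emph{Bernoulli} 9 (2003), 705--723.

\bibitem[Cor17]{Corre} P.-A. Corre, Oscillations in the height of the Yule
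tree and application to the binary search tree, \emph{Random Structures
Algorithms} 51 (2017), 90--120.

\bibitem[Dev98]{Devroye} L.~Devroye, Universal limit laws for depths in
random trees, \emph{SIAM J. Comput.} 28 (1998), 409--432.

\bibitem[Drm03]{Drmota03} M.~Drmota, An analytic approach to the height of
binary search trees~II, \emph{J. ACM} 50 (2003), 333--374.

\bibitem[Drm09]{Drmota09} M.~Drmota, The height of increasing trees,
\emph{Ann. Comb.} 12 (2009), 373--402.

\bibitem[Ful09]{Fulman} J.~Fulman, Mixing time for a random walk on rooted
trees, \emph{Electron. J. Combin.} 16 (2009), R139.

\bibitem[GK54]{GK} B.~V. Gnedenko and A.~N. Kolmogorov, \emph{Limit
Distributions for Sums of Independent Random Variables}, Addison-Wesley,
1954.

\bibitem[HNRR13]{HNRR} F.~Hamel, J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik,
A short proof of the logarithmic Bramson correction in Fisher--KPP
equations, \emph{Netw. Heterog. Media} 8 (2013), 275--289.

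\bibitem[Jan19]{Janson} S.~Janson, Random recursive trees and preferential
attachment trees are random split trees, \emph{Combin. Probab. Comput.} 28
(2019), 81--99.

\bibitem[Koz76]{Kozlov} M.~V. Kozlov, On the asymptotic behavior of the
probability of non-extinction for critical branching processes in a random
environment, \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem[LS87]{LS} S.~P. Lalley and T.~Sellke, A conditional limit theorem
for the frontier of a branching Brownian motion, \emph{Ann. Probab.} 15
(1987), 1052--1061.

\bibitem[Mad17]{Madaule} T.~Madaule, Convergence in law for the branching
random walk seen from its tip, \emph{J. Theoret. Probab.} 30 (2017), 27--63.

\bibitem[Mal18]{Mallein} B.~Mallein, Genealogy of the extremal process of
the branching random walk, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15
(2018), 1065--1087.

\bibitem[NRR17]{NRR} J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik, Convergence
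to a single wave in the Fisher--KPP equation, \emph{Chinese Ann. Math.
Ser.~B} 38 (2017), 629--646.

\bibitem[PS22]{PS} M.~Pain and D.~S\'enizergues, Correction terms for the
height of weighted recursive trees, \emph{Ann. Appl. Probab.} 32 (2022),
3027--3059.

\bibitem[Sto65]{Stone} C.~Stone, A local limit theorem for nonlattice
multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36
(1965), 546--551.

\bibitem[Zha26]{Zhang} S.~Zhang, Height and diameter of split trees with an
application to Plancherel trees, arXiv:2604.25877 (2026).

\end{thebibliography}
\end{document}
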